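\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[The Bernstein problem for strictly convex surface energies]{On the Bernstein problem for strictly convex surface energies: the three-dimensional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An anisotropic surface energy is the integral of a convex, one-homogeneous function of the normal. For smooth uniformly elliptic integrands, minimizing boundaries in $\R^3$ are smooth and the entire ones are planes. In this paper it is shown that both statements fail if the integrand is only strictly convex. We construct a strictly convex integrand, which is not even, and an entire minimizer with a singular point at which no blow-up is a cone or a graph. The starting point is an explicit polyhedral minimizer for a bevelled tetrahedron, made of two self-similar spiral staircases joined by four flat faces. We prove that its minimality survives the bevelling of any edge of the Wulff shape. Strict convexity is reached after infinitely many bevels.
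\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The surface tension between two phases in $\R^3$ is described by a convex body $W$, the \emph{Wulff shape}, which contains the origin in its interior. Normals will be regarded as linear forms. The energy in $U$ of a set $E$ of locally finite perimeter, with outer unit normal $\nu_E$, is
\[
\Per_W(E;U)\;:=\;\int_{U\cap\partial^*E}\Phi(\nu_E)\,d\mathcal H^2,\qquad \Phi(\nu)\;:=\;\max_{\xi\in W}\nu(\xi).
\]
The set $E$ is an \emph{entire minimizer} if no bounded modification lowers its energy. The integrand is \emph{strictly convex} if $\Phi(\nu+\nu')<\Phi(\nu)+\Phi(\nu')$ whenever $\nu,\nu'$ are linearly independent. Equivalently, $\partial W$ is of class $C^1$. In the plane this condition alone forces minimizing boundaries to be straight. In $\R^3$, Almgren, Schoen and Simon \cite{ASS} proved regularity when $\Phi$ is smooth and uniformly elliptic, and their estimate implies that non-trivial entire minimizers are half-spaces. This paper deals with the question of whether strict convexity is enough in $\R^3$.

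\medskip

Our main result says that it is not. Call $E$ \emph{monotone} if there is $e\neq0$ with $E+te\subset E$ for all $t>0$. Cones have their vertex at the origin, and sets converge in $L^1_{\rm loc}$.

\begin{theorem}\label{th:main}
There are a strictly convex integrand $\Phi$ on $\R^3$ and an entire minimizer $E$ such that no limit of dilates $\lambda_kE$, with $\lambda_k>0$, is a cone or a monotone set. In particular:
\begin{enumerate}[i.]
\item $E$ is not a half-space, and it is neither empty nor all of $\R^3$.
\item The origin belongs to $\partial E$, and $E$ is not a subgraph, in any direction, in any neighbourhood of the origin. Hence $\partial E$ is not of class $C^1$.
\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{sec:limit}. It passes through crystalline energies, for which $W$ is a polytope. These have many singular minimizers, such as wedges, but a wedge does not survive when $W$ is rounded. What we need is a polyhedral minimizer whose edges are all bounded and which is stable in a strong sense. The precise requirements define a \emph{rigid pair} $(W,\E)$ (Definition \ref{def:rigid}). Here $\E$ is a compact, dilation invariant family of non-conical polyhedral entire minimizers. The second result provides such a pair.

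\begin{theorem}\label{th:seed}
There is a rigid pair in which $W$ is a tetrahedron with four bevelled edges.
\end{theorem}

This is proved in Section \ref{sec:seed}, with one explicit computation postponed to Appendix \ref{app}. The third result, proved in Section \ref{sec:bevel}, allows us to round $W$ one edge at a time.

\begin{theorem}\label{th:bevel}
Let $(W,\E)$ be rigid. Let $\nu_a,\nu_b$ be the normals of two adjacent facets of $W$, and let $\nu=\alpha\nu_a+\beta\nu_b$ with $\alpha,\beta>0$. For all small $\eta>0$ the polytope
\[
W_\eta\;:=\;W\cap\{\nu\le\Phi(\nu)-\eta\}
\]
belongs to a rigid pair $(W_\eta,\E_\eta)$. As $\eta\to0$, every sequence $E_\eta\in\E_\eta$ has a subsequence which converges to a member of $\E$.
\end{theorem}

Theorem \ref{th:main} shows that three is the first dimension in which strictly convex surface energies have singular minimizers. Singular examples were known in $\R^4$, even for smooth uniformly elliptic integrands, by work of Morgan \cite{Mor}. Mooney and Yang \cite{MY} later found non-flat entire graphs over $\R^4$. On the positive side, Figalli \cite{Fig} weakened the smoothness assumed in \cite{ASS} while keeping uniform ellipticity, and general convex integrands are studied in \cite{ANP}. The absence of conical blow-ups reflects the lack of a monotonicity formula \cite{All}. Strict convexity without smoothness is a natural hypothesis, since it is what homogenization of periodic media produces \cite{AB,CGN}.

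\medskip

The corresponding question for Lipschitz minimizers of $\int f(\nabla u)$ was studied by De Silva and Savin \cite{DS} in two variables; see \cite{LT} for recent progress. Mooney \cite{Mo1} gave a counterexample in four variables, and the passage to parametric integrands is raised among the open problems of \cite[Section 7]{Mo2}. Our surface is not a graph, so it says nothing about the problem in \cite{DS}. Our Wulff shape is close to a tetrahedron, and we do not settle the case of even integrands.

Several of the tools are classical. The first variation of a flat face is Taylor's crystalline curvature \cite{Tay}. The inequalities imposed on a face are a calibrability condition as in \cite{BNP}, in a form reminiscent of Jenkins and Serrin \cite{JS}. The combination of one-sided barriers with a blow-up argument is in the spirit of Hardt and Simon \cite{HS}.

\section{Crystalline energies and saddle polyhedra}

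In this section we set up the comparison arguments and define rigid pairs. We refer to \cite{Mag} for sets of finite perimeter. Sets are identified up to null sets, and distances refer to their supports. The letters $c,C$ denote positive constants.

\subsection{Subsolutions}

If two sets differ in a bounded region, the difference of their energies is computed in a large ball. We shall use the submodularity inequality
\[
\Per(F\cup F')+\Per(F\cap F')\;\le\;\Per(F)+\Per(F').
\]
Let $D\subset F$ be bounded and of finite perimeter. Its reduced boundary consists of the \emph{contact part} $\partial_cD:=\partial^*D\cap\partial^*(F\setminus D)$ and the remaining \emph{free part} $\partial_fD$. The gain obtained by removing $D$ is
\begin{equation}\label{eq:gain}
\G(D)\;:=\;\Per(F)-\Per(F\setminus D)\;=\;\int_{\partial_fD}\Phi(\nu_D)-\int_{\partial_cD}\Phi(-\nu_D).
\end{equation}
Suppose that one point $\xi\in W$ maximizes all the forms $-\nu_D$ that occur on $\partial_cD$. Since $\int_{\partial^*D}\nu_D=0$, one gets
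\begin{equation}\label{eq:const}
\G(D)\;=\;\int_{\partial_fD}\big(\Phi(\nu_D)-\nu_D(\xi)\big)\;\ge\;0 .
\end{equation}
If every point of a segment $[\xi,\xi+e]\subset W$ has this property, then \eqref{eq:const} at the midpoint gives
\begin{equation}\label{eq:edge}
\G(D)\;\ge\;\tfrac12\int_{\partial^*D}|\nu_D(e)|\;\ge\;|e|\cdot\big(\text{area of the projection of $D$ along $e$}\big).
\end{equation}

A set $F\supset E$ is a \emph{subsolution over $E$} if $\G(D)\le0$ for all bounded $D\subset F\setminus E$. If $\G(D)=0$, then $F\setminus D$ is again a subsolution.

\begin{lemma}\label{lem:sub}
Let $W_k\to W$, and let $E_k\to E$ with convergence of the energy measures. Let $F_k$ be a subsolution over $E_k$ for $W_k$. Then a subsequence converges to a subsolution $F$ over $E$ for $W$. Along this subsequence, every limit of points of $F_k$ lies in $\overline F$, provided the same holds for $E_k$ and $E$.
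\end{lemma}

\begin{proof}
For almost every ball $B$, removing $(F_k\setminus E_k)\cap B$ gives
\[
\Per(F_k;B)\;\le\;\Per(E_k;B)+C\,\mathcal H^2(F_k\cap\partial B).
\]
This yields compactness. With the isoperimetric inequality it also yields $|F_k\cap B_r(x)|\ge cr^3$ for $x\in F_k$ and $B_r(x)\cap E_k=\emptyset$, which implies the last claim.

Let $E\subset F'\subset F$ with $F\setminus F'\Subset B$. Compare $F_k$ with $F_k\cap(F'\cup E_k)$ in $B$ and use submodularity twice:
\begin{align*}
\Per(F_k\cup F';B)\;&\le\;\Per(F'\cup E_k;B)+o(1)\\
&\le\;\Per(F';B)+\Per(E_k;B)-\Per(F'\cap E_k;B)+o(1).
\end{align*}
Lower semicontinuity gives $\Per(F;B)\le\Per(F';B)$.
\end{proof}

\subsection{Faces and their costs}

Let $W$ be a simple polytope. A set $E$ is a \emph{saddle polyhedron} for $W$ if $\partial E\setminus\{0\}$ is a locally finite polyhedral surface with bounded edges, and the following holds. Each face $P$ lies in a plane $\{\nu_P=u_P\}$, where the outer normal $\nu_P$ is the normal of a facet $W_P$ of $W$. We call $u_P$ the \emph{height} of $P$. At each vertex three faces meet, the corresponding facets meet at a vertex of $W$, and locally
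\begin{equation}\label{eq:saddle}
E=\mathsf H_1\cap(\mathsf H_2\cup \mathsf H_3)\quad\text{or}\quad E=\mathsf H_1\cup(\mathsf H_2\cap \mathsf H_3),\qquad \mathsf H_i:=\{\nu_i<u_i\}.
\end{equation}

Fix a face $P$, an orientation of its plane, and a point $\xi_P$ in the relative interior of $W_P$. \emph{Lengths} of oriented curves in the plane are measured with
\[
N(\tau)\;:=\;\max_{\xi\in W_P}\det(\xi-\xi_P,\tau).
\]
Changing $\xi_P$ adds a linear function to $N$ and affects none of the length differences below.

A side of $P$ is called \emph{convex} or \emph{concave} according to the shape of $E$ along it. Convex sides are oriented as $\partial P$, and concave sides in the opposite way. Then $N$ at the direction of a side is attained along an edge of $W_P$. A \emph{chain} is a maximal string of consecutive sides of the same type. By \eqref{eq:saddle}, all corners inside a chain are reflex corners of $P$. The convex and the concave chains have the same set of starting points and the same set of endpoints.

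\begin{lemma}\label{lem:geo}
In a simply connected face, each chain is the unique shortest path from its starting point to its endpoint.
\end{lemma}

\begin{proof}
Rounding the corners of $W_P$ produces a strictly convex $\widetilde N\le N$ which agrees with $N$ on the directions of the sides. A shortest path for $\widetilde N$ is taut: it is straight except where it bends around a reflex corner. In a simple polygon there is exactly one taut path between two given points (see for instance \cite{HSn}). A chain is taut. So it is the unique shortest path for $\widetilde N$, and therefore for $N$.
\end{proof}

Let $\Gamma_P$ be the union of the concave chains. For a relatively compact set $Z\subset P$ of finite perimeter, with oriented tangent $\tau$, put
\[
\cost(Z)\;:=\;\int_{\partial^*Z\setminus\Gamma_P}N(\tau)-\int_{\partial^*Z\cap\Gamma_P}N(-\tau).
\]
This is the change in length when $\Gamma_P$ is replaced by the current $\Gamma_P+\partial Z$.

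A \emph{rerouting} replaces finitely many concave chains, going from $p_i$ to $q_i$, by paths in $P$ from $p_i$ to $q_{\pi(i)}$. The permutation $\pi$ is its \emph{matching}, and the resulting change in length is its \emph{excess}. An integral $1$-current decomposes without cancellation into simple paths and loops \cite[4.2.25]{Fed}. Hence
\begin{equation}\label{eq:decomp}
\cost(Z)\;=\;\text{excess of a rerouting}\;+\;\text{total length of some loops}.
\end{equation}

For a bounded face let $H_P:=\cost(P)$, the length of the convex chains minus that of the concave chains. For fixed combinatorics, $H_P=H_P(u)$ is linear in the heights of $P$ and its neighbours. It is also linear in the support numbers of $W$.

\begin{lemma}[Sliding]\label{lem:slide}
Let $F$ be contained in a polyhedron, and lower the height of one of its faces $P$. Let $D$ be the part of $F$ in the region swept, and assume it is bounded. Let $Z_u$ be its section at height $u$. Suppose that the normal of each face adjacent to $P$ along a concave side attains its maximum over $W$ at a point of $W_P$. Then
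\[
\G(D)\;\ge\;|\nu_P|^{-1}\int\cost(Z_u)\,du .
\]
If the region is first truncated by transversal cuts, the inequality holds up to $C$ times the area of $F$ on the cuts.
\end{lemma}

\begin{proof}
The contact part lies on the bottom of the region and on the walls swept by the concave sides. Replace $\Phi$ in \eqref{eq:gain} by the support function of $W_P$. The first integral does not increase and the second is unchanged. Now subtract $\int\nu_D(\xi_P)=0$. The new integrand depends only on the restriction of $\nu_D$ to $\ker\nu_P$, and the coarea formula gives the claim.
\end{proof}

\subsection{Rigid pairs}

We consider saddle polyhedra with the following structure. There are two closed cones $\mathcal C_\pm$, meeting only at $0$, whose interiors contain all edges and all bounded faces. The bounded faces are simple polygons, and $E\cap\mathcal C_\pm$ is invariant under a dilation $\Lambda_\pm>1$. The unbounded faces, called \emph{pinned}, lie in planes through the origin. Each of them is a strip running from $0$ to infinity. It has one boundary line in each cone, and both lines contain convex and concave sides.

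The two \emph{towers} $E\cap\mathcal C_\pm$ can be dilated independently. This produces a compact, dilation invariant family $\E$.

For a pinned face $P$ put
\[
U_\varepsilon(P)\;:=\;\big\{x\;\big|\;\nu_P(x)>0,\ \dist(x,P)<\varepsilon^2|x|,\ \dist(x,\Gamma_P)>\varepsilon|x|\big\}.
\]
This set is disjoint from $E$ for small $\varepsilon$. We say that $F\supset E$ is \emph{anchored} if $\dist(\cdot,E)$ is bounded on $F$ and
\begin{equation}\label{eq:anch}
\int_{F\cap U_\varepsilon(P)}\frac{dx}{|x|}\;<\;\infty\qquad\text{for all pinned $P$ and all small $\varepsilon$}.
\end{equation}

A pinned face has, at every scale, a band of cross-cuts joining convex sides of its two boundary lines. If $F$ is anchored, Fubini's theorem gives such cross-cuts, tending to infinity, over which the area of $F\cap\{\nu_P>0\}$ tends to zero. We call them \emph{outer cuts}.

\begin{definition}\label{def:rigid}
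The pair $(W,\E)$ is \emph{rigid} if the following conditions hold for all $E\in\E$, and also for their complements with $-W$ in place of $W$.
\begin{enumerate}
\item[(R1)] $H_P=0$ for all bounded faces. For each tower, choose representatives $P_1,\dots,P_n$ of the bounded faces modulo its dilation $\Lambda$. Then $(u_{P_1},\dots,u_{P_n},\Lambda)\mapsto(H_{P_1},\dots,H_{P_n})$ has surjective differential.
\item[(R2)] There are weights $w_P>0$ on all faces, invariant under the dilations of the towers, such that $H_P(w)>0$ for all bounded faces.
\item[(R3)] In a bounded face, a rerouting has positive excess unless its matching is that of the concave chains or that of the convex chains. In a pinned face, every rerouting has excess at least $c\max\{|p_i|:\pi(i)\neq i\}$, with $c$ independent of $E$.
\item[(R4)] The only anchored subsolution over $E$ is $E$ itself.
\end{enumerate}
\end{definition}

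\begin{proposition}\label{prop:min}
If $(W,\E)$ is rigid, every $E\in\E$ is an entire minimizer.
\end{proposition}

\begin{proof}
Minimize the energy among the sets between $E$ and $E\cup B_R$. A minimizer is an anchored subsolution, so it equals $E$. Thus no bounded enlargement lowers the energy. The same argument for the complement handles bounded reductions, and submodularity handles general modifications.
\end{proof}

\section{Stability under bevelling}\label{sec:bevel}

This section is devoted to the proof of Theorem \ref{th:bevel}. Constants are independent of $\eta$ unless otherwise stated. All arguments apply equally to complements.

\subsection{The bevelled family}\label{sec:family}

The polytope $W_\eta$ is simple. Its new facet is adjacent to the facets $a,b$ and to the two facets at the ends of the old edge. Let $\ell$ be the length of that edge.

Consider a convex edge of $E$, of length $L$, between faces with normals $\nu_a,\nu_b$. We \emph{chamfer} it at depth $z>0$ by means of the half-space
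\[
\mathsf H\;:=\;\{\nu<\alpha u_a+\beta u_b-z\}.
\]
Let $c$ denote the third face at one end of the edge. Up to exchanging $a$ and $b$, the set $E$ is given there by $(\mathsf H_a\cap \mathsf H_b)\cup \mathsf H_c$ or by $(\mathsf H_a\cap \mathsf H_b)\cup(\mathsf H_a\cap \mathsf H_c)$. We replace $\mathsf H_a\cap \mathsf H_b$ by $\mathsf H_a\cap \mathsf H_b\cap \mathsf H$. In both cases this creates two vertices of the form \eqref{eq:saddle}, with normals $(\nu_a,\nu,\nu_c)$ and $(\nu_b,\nu,\nu_c)$. The new face is a thin quadrilateral with two long convex sides and two short concave sides.

Concave edges are chamfered by passing to the complement. Chamfering all edges of type $(a,b)$ yields a saddle polyhedron for $W_\eta$. Every old face keeps the same number of chains.

The functions $H_P$ are linear in the heights and depths, and affine in $\eta$. For an old face they reduce to the old functions at $z=\eta=0$. For a chamfer, use the restriction of $\alpha\nu_a$ as a coordinate across the edge. The face then has length $L$ and width $z$, while the facet of $W_\eta$ has length $\ell$ and width $\eta$. Up to a positive factor,
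\begin{equation}\label{eq:chamfer}
H\;=\;\pm(\eta L-\ell z)+O(\eta|z|),
\end{equation}
with the upper sign for a convex edge.

By (R1) and \eqref{eq:chamfer}, the full system $H=0$ for each tower has surjective differential in $(u,z,\Lambda)$ at $\eta=0$. The implicit function theorem gives a solution within $O(\eta)$ of the old one, again with surjective differential. Its depths are $z=\eta L/\ell+O(\eta^2)>0$. This defines $\E_\eta$, and proves (R1) and the convergence claimed in Theorem \ref{th:bevel}.

Keep the old weights, and give each chamfer the weight $\alpha w_a+\beta w_b+K\eta$. If $K$ is a large constant and $\eta$ is small, then (R2) follows from \eqref{eq:chamfer}.

\subsection{Displaced faces}

Let $E\in\E_\eta$ and $t>0$, and raise each face $P$ by $tw_P$. The depth of a chamfer near $x$ is comparable to $\eta|x|$, and it changes by $K\eta t$. Hence, for a large constant $M$, we obtain in $\{|x|>Mt\}$ a saddle polyhedron $E^t$ with the combinatorics of $E$. In that region
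\begin{equation}\label{eq:par}
\{\dist(\cdot,E)<ct\}\;\subset\;E^t\;\subset\;\{\dist(\cdot,E)<Ct\}.
\end{equation}

We shall perform two kinds of moves.
\begin{enumerate}[(a)]
\item Pass from $E^t$ to $E^{(1-\theta)t}$, one face at a time. Here $\theta=\theta(\eta)\in(0,1/2)$ is so small that the depths stay comparable to $\eta|x|$ and, by (R2), all $H_P$ stay positive.
\item Lower one pinned face of $E^t$ to height $0$.
\end{enumerate}
In move (b) the concave chamfers along the face become wider, so its concave neighbours do not change. Thus Lemma \ref{lem:slide} applies to both moves.

The positions of the moving face will be called \emph{slices}. Pinned slices are cut off by a cross-cut at radius comparable to $Mt$. The sides of a slice are parallel to those of the original face, and are displaced by $O(|x|/M)$.

\begin{lemma}\label{lem:slices}
If $M$ is large and $\eta$ is small, then (R3) holds for $\E_\eta$, and:
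\begin{enumerate}[i.]
\item In a bounded slice, $\cost(Z)>0$ whenever $|Z|>0$.
\item In a pinned slice, $\cost(Z)\ge c(\varepsilon)\int_{Z_\varepsilon}|x|^{-1}dx$ for every $\varepsilon>0$. Here $Z_\varepsilon$ is the part of $Z$ at distance more than $\varepsilon|x|$ from the concave sides.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\eta\to0$ and $M\to\infty$, the old faces and their slices converge, after rescaling and along subsequences, to faces of members of $\E$. Lengths of chains converge, and lengths of shortest paths are lower semicontinuous. So the strict inequalities of (R3) persist for the old bounded faces and their slices. A chamfer has only two concave chains, and hence only two matchings.

In a bounded slice, the matching of the convex chains has excess at least $H_P>0$ by Lemma \ref{lem:geo}. Now i.\ follows from \eqref{eq:decomp} and the uniqueness in Lemma \ref{lem:geo}.

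We next show that the pinned inequality in (R3) persists with a uniform constant. If not, there are reroutings with excess at most $o(1)$ whose largest moved chain has $|p_i|=1$. Fix a small $\rho$. Splice out of the matching every chain that meets $B_\rho$, by joining the path which arrives at its endpoint to the path which leaves its starting point. The sizes of these chains are dominated by a geometric series, so the excess grows by $O(\rho)$. The largest chain is now either still moved, or replaced by a path through $B_{C\rho}$. The number of remaining chains is bounded, so we can pass to the limit. For small $\rho$, the limit contradicts (R3) for $\E$ or the uniqueness in Lemma \ref{lem:geo}.

Suppose now that a path of a rerouting contains a point $x$ at distance at least $\varepsilon|x|/2$ from the concave sides. We claim that the excess is at least $c(\varepsilon)|x|$. If a chain of size at least $\varepsilon'|x|$ is moved, this follows from the previous paragraph. Otherwise the path either has both ends in $B_{C\varepsilon'|x|}$, or joins the two ends of a single chain. In both cases it is longer than the shortest path with the same ends by $c(\varepsilon)|x|$. In the first case this is clear for small $\varepsilon'$, and in the second it follows from Lemma \ref{lem:geo} and compactness. Replacing it by the shortest path leaves a non-negative excess, which proves the claim.

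Finally apply \eqref{eq:decomp}; we may assume that $\varepsilon$ is small. Let $\rho\ge0$ be the supremum of the norms of such points $x$. The part of $Z_\varepsilon$ in $B_{C\rho}$ contributes $O(\rho)$ to the integral in ii., and this is controlled by the excess. Outside $B_{C\rho}$ the paths stay near their own chains, so every point of $Z_\varepsilon$ is enclosed by a loop. The integral of $|x|^{-1}$ over the interior of a loop is at most $C$ times its length. This proves ii.
\end{proof}

\subsection{The Liouville property}

For an anchored subsolution $F$ over $E\in\E_\eta$ and $\delta>0$, put
\[
r(F)\;:=\;\sup\big\{|x|\;\big|\;x\in F,\ \dist(x,E)>\delta|x|\big\}\;<\;\infty,
\]
with $\sup\emptyset=0$.

\begin{lemma}\label{lem:descent}
There are $\delta,C>0$, independent of $\eta$, such that $\dist(\cdot,E)\le C\,r(F)$ on $F$. In particular $F=E$ if $r(F)=0$. If $r(F)=1$, the integrals \eqref{eq:anch} are bounded by constants $C(\varepsilon)$ independent of $\eta$.
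\end{lemma}

\begin{proof}
Choose $M'\gg M$ so that every bounded face or chain which meets $\{|x|>M't\}$ lies well inside $\{|x|>Mt\}$. By \eqref{eq:par} we can fix $\delta$ so small that
\begin{equation}\label{eq:buffer}
F\cap\{Mt/2<|x|\le M't\}\;\subset\;E^{t/2}\qquad\text{whenever }Mt\ge2r(F).
\end{equation}
The inclusion
\begin{equation}\label{eq:incl}
F\cap\{|x|>Mt\}\;\subset\;E^t
\end{equation}
holds for large $t$. Assume that it holds for some $t\ge2r(F)/M$, and perform move (a). By \eqref{eq:buffer}, $F$ meets the regions swept only in $\{|x|>M't\}$.

For a bounded face, Lemmas \ref{lem:slide} and \ref{lem:slices}.i show that the part of $F$ swept is null, since otherwise its gain would be positive. For a pinned face we truncate at the outer cuts and let them tend to infinity. Lemma \ref{lem:slices}.ii, for all $\varepsilon$, gives the same conclusion.

So \eqref{eq:incl} holds for $(1-\theta)t$. By iteration it holds for all $t>2r(F)/M$, and \eqref{eq:par} gives the distance bound.

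If $r(F)=1$, take $t=3/M$ and perform move (b) between a cross-cut at bounded distance from the origin and an outer cut. The area of the inner cut is bounded. Lemmas \ref{lem:slide} and \ref{lem:slices}.ii then bound \eqref{eq:anch}, because outside a ball of radius $C(\varepsilon)$ the set $F\cap U_\varepsilon(P)$ lies in the region swept.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bevel}]
Only (R4) remains. Suppose that along a sequence $\eta\to0$ there are anchored subsolutions $F_\eta\neq E_\eta$. By Lemma \ref{lem:descent} and dilation invariance we may assume $r(F_\eta)=1$.

Pass to limits $E\in\E$ and $F$. By Lemma \ref{lem:sub}, $F$ is a subsolution over $E$ and contains a point at distance at least $\delta$ from $E$. By Lemma \ref{lem:descent} and Fatou's lemma, $F$ is anchored. This contradicts (R4) for $(W,\E)$.
\end{proof}

\section{The tetrahedral example}\label{sec:seed}

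In this section we prove Theorem \ref{th:seed}. We first describe a degenerate configuration for the tetrahedron, and then bevel four edges at once.

\subsection{Two spiral staircases}\label{sec:stairs}

Identify $\R^3$ with $\{g_0+g_1+g_2+g_3=0\}\subset\R^4$. Indices of linear forms are read modulo $4$. Let $W_0:=\{g_n\le1/4\ \text{for all }n\}$, and let $v_n$ be the vertex opposite to the facet with normal $g_n$.

Fix a sufficiently large number $\mu$, and define $s\in(0,1)$ by
\begin{equation}\label{eq:s}
\sigma\;:=\;s+s^{-1}\;=\;\mu^2-\mu+2-\mu^{-1}+\mu^{-2}.
\end{equation}
Thus $s^{-1}=\mu^2-\mu+2+O(\mu^{-1})$. Put
\[
h_n:=(-1)^ng_n,\qquad m_n:=g_{n+1}+sg_n .
\]
Then $h_0+h_2=h_1+h_3$ and $\sum_n m_n=0$. By inspecting the signs of the $m_n$, one sees that space is divided into the four wedges $L_n$ and the two cones $\pm Q$, where
\begin{align*}
L_n\;&:=\;\{(-1)^nm_n>0,\ (-1)^nm_{n-1}>0\},\\
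Q\;&:=\;\{m_0,m_2<0<m_1,m_3\}\;=\;\{h_{n+1}>sh_n\ \text{for all }n\}.
\end{align*}
All $h_n$ are positive on $Q$. Define
\[
T\;:=\;\{x\in Q\;|\;\text{the largest $n\in\Z$ with $h_n(x)>\mu^n$ is odd}\}.
\]
Let $\E_0$ be the family of the sets
\begin{equation}\label{eq:E0}
L_1\cup L_3\cup\lambda T\cup\big(-\lambda'(Q\setminus T)\big),\qquad\lambda,\lambda'>0 .
\end{equation}
Both towers are invariant under $\Lambda=\mu^4$. For $\mathcal C_\pm$ we take thin conical neighbourhoods of $\pm\overline Q$.

Let $S$ be the isometry given by $h_n(Sx)=h_{n-1}(x)$. Then
\[
SW_0=-W_0,\qquad SL_n=L_{n+1},\qquad SQ=Q,\qquad \mu S(T)=Q\setminus T .
\]
So $S$ reduces every statement about complements to the same statement about $\E_0$. The map $-S$ preserves $W_0$. It carries the tower in $-Q$, together with the phases lying beyond its four walls, to a dilate of the tower in $Q$. It is therefore enough to compute in $Q$, with $\lambda=1$.

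Inside $Q$ the boundary of $T$ consists of faces $P_n=(\mu S)^nP_0\subset\{h_n=\mu^n\}$, with outer normals $g_n$. Since $h_1>s>\mu^{-3}$ on $Q\cap\{h_0=1\}$, one has
\[
P_0\;=\;Q\cap\{h_0=1,\ h_1<\mu,\ h_2<\mu^2\}\cap\big(\{h_3>\mu^{-1}\}\cup\{h_2<\mu^{-2}\}\big).
\]
In the coordinates $(h_1,h_3)$ this is the following heptagon. Each row describes the side from its vertex to the next one.
\[
\begin{array}{l|l|l}
\text{vertex}&\text{neighbour}&\text{type}\\ \hline
A_1=(s,\ s^{-1})&m_0=0&\text{convex}\\
A_2=(s,\ 1-s+s^2)&m_1=0&\text{concave}\\
A_3=(s^{-1}\mu^{-2},\ 1+\mu^{-2}-s^{-1}\mu^{-2})&P_{-2}&\text{convex}\\
A_4=(1-\mu^{-1}+\mu^{-2},\ \mu^{-1})&P_{-1}&\text{convex}\\
A_5=(\mu,\ \mu^{-1})&P_1&\text{concave}\\
A_6=(\mu,\ \mu^2-\mu+1)&P_2&\text{convex}\\
A_7=(1+\mu^2-s^{-1},\ s^{-1})&m_3=0&\text{concave}
\end{array}
\]
The points $A_4,A_5,A_6$ are interior to $Q$, because $s^{-1}>\mu^2-\mu+1$.

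Up to symmetry the surface has three kinds of vertices. Write $[\nu]$ for the relevant half-space with outer normal $\nu$.
\begin{itemize}
\item At $A_6$ the set is $[g_2]\cap([g_0]\cup[g_1])$.
\item At $A_3$ it is $[m_1]\cup([g_0]\cap[g_2])$.
\item The points $A_1$ and $A_2$ lie on edges of $Q$. Around an edge of $\pm Q$, one wedge fills a quadrant, a wedge of the other phase fills a half-space, and the last quadrant is cut by a face of the tower. The normals are $(g_0,m_3,m_0)$ and $(g_0,m_0,m_1)$ respectively.
\end{itemize}
All of these have the form \eqref{eq:saddle}.

There is one pinned face in each plane $m_n=0$. It consists of the sector between $L_n$ and $L_{n+1}$, together with \emph{fingers} that cross the adjacent walls of $Q$ and $-Q$. Let $X$ be the half-plane of $\{m_n=0\}$ which bounds $L_0$ or $L_2$. The fingers outside $X$ are congruent to dilates of
\begin{equation}\label{eq:finger}
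J\;:=\;\overline Q\cap\{m_1=0,\ h_1\le\mu\}\cap\big(\{h_0\ge1\}\cup\{h_1\ge s^{-1}\mu^{-2}\}\big).
\end{equation}
The finger $J$ is attached along its \emph{mouth} on $\partial X=\{m_1=m_2=0\}$. Its \emph{tip} on $\{m_0=0\}$ is a convex side, and its two flanks are concave.

Every concave chain of the pinned face contains one segment of the line $\partial X$. On one half of the line it continues along the flanks of two consecutive fingers. On the other half it is just that segment. On both halves these segments are separated by gaps.

\subsection{The balance equation}\label{sec:balance}

In the coordinates $(h_1,h_3)$, the facet of $W_0$ with normal $g_0$ has vertices $v_2$, $v_2+(1,0)$ and $v_2+(0,1)$. Up to a linear term and a positive factor,
\[
N(a,b)\;=\;\max\{0,\,b,\,-a\}.
\]
The chains of $P_0$ start at $A_1,A_3,A_6$ and end at $A_2,A_5,A_7$. Put
\[
\kappa_1:=h_1(A_3)-h_1(A_2),\quad \kappa_2:=h_3(A_1)-h_3(A_6),\quad \kappa_3:=\big(h_3(A_5)-h_3(A_3)\big)_+ .
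\]
The total lengths of the six matchings have the following lower bounds. The first two are attained by the concave and the convex chains.
\begin{equation}\label{eq:match}
\begin{array}{l|l}
A_3\to A_2,\ \ A_6\to A_5,\ \ A_1\to A_7&\kappa_1\\
A_1\to A_2,\ \ A_3\to A_5,\ \ A_6\to A_7&\kappa_2+\kappa_3\\
A_3\to A_2,\ \ A_1\to A_5,\ \ A_6\to A_7&\kappa_1+\kappa_2\\
\text{any matching with $A_6\to A_2$ or $A_3\to A_7$}&\mu-1
\end{array}
\end{equation}

If the faces lie in the planes $h_n=t_n$, then $h_1(A_2)=st_0$, $h_3(A_1)=t_0/s$ and $h_3(A_6)=t_0+t_2-t_1$. Therefore
\begin{equation}\label{eq:kappa}
\kappa_2+h_3(A_5)-h_3(A_3)-\kappa_1\;=\;(\sigma-2)t_0-t_2+t_1+h_3(A_5)-h_2(A_3).
\end{equation}
Here $h_3(A_5)=t_{-1}$ and $h_2(A_3)=t_{-2}$. In terms of the heights $u_n=(-1)^nt_n$, and using the symmetry, this reads
\begin{equation}\label{eq:H}
H_{P_n}(u)\;=\;(\sigma-2)u_n-u_{n-2}-u_{n-1}-u_{n+1}-u_{n+2}.
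\end{equation}

The symbol of this operator is $f(\zeta)=\sigma-2-\zeta-\zeta^{-1}-\zeta^2-\zeta^{-2}$. By \eqref{eq:s}, $f(-\mu)=0$, so all $H_{P_n}$ vanish. This zero is simple, and $f$ does not vanish at the other fourth roots $\mu,\pm i\mu$ of $\Lambda$. Hence the differential in (R1) is surjective.

Take weight $1$ on the bounded faces and a small weight on the pinned ones. Since $\sigma>6$, this gives the inequality in (R2). Finally, $0<\kappa_1<1$ and $\kappa_2>0$, so \eqref{eq:match} gives the inequalities of (R3) for the bounded faces.

\subsection{The first bevel}

The forms $m_n$ are not facet normals of $W_0$. We therefore pass to
\[
W_\eta\;:=\;W_0\cap\{m_n\le(1+s)/4-\eta\ \text{for all }n\}.
\]
For small $\eta$ this polytope is simple. In the coordinates $\big(\frac14-g_0,\frac14-g_1,\frac14-g_2\big)$, the vertex $v_3$ is replaced by
\[
(0,\eta/s,0),\qquad(0,\eta,\eta-s\eta),\qquad(\eta/s,0,\eta),
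\]
with normals $(g_0,g_2,m_1)$, $(g_0,m_0,m_1)$ and $(g_1,m_0,m_1)$. The other vertices follow by cyclic symmetry. So the vertices of \eqref{eq:E0} on $\partial(\pm Q)$ already correspond to vertices of $W_\eta$.

Chamfer each edge $P_n\cap P_{n+1}$ with normal $m_n$ at depth $z_n>0$, and do the same in $-Q$. Near $A_6$ the set becomes
\[
[g_2]\cap\Big([g_0]\cup\big([m_1]\cap([g_1]\cup[m_0])\big)\Big).
\]
In coordinates centred at $A_6$, the new half-spaces are $[m_1]=\{m_1<-z_1\}$ and $[m_0]=\{m_0<z_0\}$. There are three vertices, at $g_1=-z_1/s$, $g_1=z_0$ and $g_1=0$. They have the form \eqref{eq:saddle} and carry the three triples of normals listed above. We obtain a saddle polyhedron for $W_\eta$, which differs from \eqref{eq:E0} only inside $\pm Q$.

Each chamfer is a pentagon with two concave chains. It satisfies \eqref{eq:chamfer}, where the error now involves the adjacent depths as well. Indeed, at $\eta=0$ its fifth side cancels the corresponding prolongation of its short side.

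The argument of Section \ref{sec:family} now applies, starting from Section \ref{sec:balance}. It produces families $\E_\eta$ converging to $\E_0$ which satisfy (R1) and (R2). The first part of the proof of Lemma \ref{lem:slices} gives (R3) for the bounded faces, as well as Lemma \ref{lem:slices}.i, uniformly in $\eta$.

For the pinned faces we need one more inequality. As $\eta\to0$, the facet of $W_\eta$ with normal $m_1$ converges to the segment $[v_0,v_3]$. The associated length of a vector $\tau$ then converges to a multiple of $|h_1(\tau)|$. In this limit the two flanks of $J$ have total length less than $1$, while the other matching of their ends has length at least $2(\mu-1)$. Hence, for small $\eta$ and small displacements of the sides,
\begin{equation}\label{eq:fingerineq}
\text{the flanks of a finger are strictly shorter than the other matching.}
\end{equation}

\begin{lemma}
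For each small $\eta>0$, the pinned faces satisfy (R3).
\end{lemma}

\begin{proof}
Constants may depend on $\eta$ here. All concave segments on $\partial X$ have the same direction $\tau$, and we order the concave chains accordingly. Choose a linear function $l\le N$ with $l(\tau)=N(\tau)$. Define $\psi$ on the concave chains by requiring that $\psi=l$ on $\partial X$ and that $\psi$ increases along each chain by its length.

Consider a path from a starting point $p$ to an endpoint $q$, and assume that they are not on the tip of the same finger outside $X$. If $p\notin\partial X$, let $x$ be the point where the path first reaches the mouth of the finger containing $p$. Otherwise let $x=p$. From $x$ one reaches the chain of $p$ by moving in the direction $\tau$. So Lemma \ref{lem:geo} shows that the path from $p$ to $x$ has length at least $l(x)-\psi(p)$. Define $y$ in the same way for $q$. The whole path then has length at least
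\[
\psi(q)-\psi(p)+(N-l)(y-x).
\]

The last term is non-negative. If the chain of $q$ precedes that of $p$, then $y-x$ is a negative multiple of $\tau$ of size comparable to $|p|+|q|$. In that case the last term is at least $c(|p|+|q|)$. If $p$ and $q$ lie on the same tip, the length is at least $\psi(q)-\psi(p)+c|p|$ by \eqref{eq:fingerineq}.

Now sum over a rerouting. The terms $\psi(q)-\psi(p)$ add up to the length of the chains. The last moved chain is matched with an earlier one, and the first with a later one. One of these two has size comparable to that of the largest moved chain. This proves the claim.
\end{proof}

\subsection{The Liouville property}

For $W_0$ the analogue of (R4) has to allow for certain \emph{pockets}. Put
\[
\Pi_0\;:=\;\overline Q\cap\big\{h_0\ge1,\ \ h_2\le2s,\ \ h_2\le\mu^{-2}+2(h_0-1)\big\},
\]
and $\Pi_n:=(\mu S)^n\Pi_0$ for even $n$. On $\Pi_0$ one has $h_1\le2$, $h_0\le2/s$, $h_3\le h_0+2s$ and $m_3>0$. So the pockets are compact and pairwise disjoint. Moreover $\Pi_0\cap\{h_0=1\}\subset\overline{P_0}$.

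Let $T^t$ denote the set obtained from $T$, outside a large ball, by raising every face $P_n$ by $t$ while the walls of $Q$ stay fixed. The following result is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:pocket}
Let $F$ be a subsolution for $W_0$ over a set \eqref{eq:E0} with $\lambda=1$. Assume that $F$ is disjoint from $L_0\cup L_2$, and that $F\cap Q\subset T^t$ outside some ball, for some $t$. Then $F\cap Q\subset T\cup\bigcup_n\Pi_n$. The corresponding statement holds in $-Q$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:seed}]
It remains to prove (R4) for small $\eta$. Let $F$ be an anchored subsolution over $E\in\E_\eta$.

\emph{Step 1: $F$ is disjoint from $L_0\cup L_2$.} The surface $\partial E$ meets $\overline{L_0}$ only in two pinned faces. Their concave sides meet $\overline{L_0}$ only along segments of its edge, separated by gaps. Choose balls exhausting space, of radius comparable to the distance from $0$ to their boundary, whose boundary spheres cross the edge near the middle of two gaps. Near these spheres, $F\cap L_0$ lies in the sets $U_\varepsilon(P)$. By \eqref{eq:anch} and Fubini's theorem, we can arrange that the area of $F\cap L_0$ on the spheres tends to zero.

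Remove the part of $F\cap L_0$ inside such a ball. Away from the sphere, the contact normals are $m_3$ and $m_0$, and both are maximal along an edge of $W_\eta$. So \eqref{eq:edge} shows that $F\cap L_0$ is null. The same argument applies to $L_2$.

\emph{Step 2: uniform distance bound.} By Step 1, a pinned slice meets $F$ only in the fingers outside $X$. In each of these bounded polygons, $\cost(Z)>0$ whenever $|Z|>0$, by \eqref{eq:fingerineq} and Lemma \ref{lem:geo}. We may therefore repeat the first part of the proof of Lemma \ref{lem:descent}, treating the fingers like bounded faces. The constants $M,\delta,C$ are independent of $\eta$.

Hence $r(F)=0$ implies $F=E$. If $r(F)=1$, then \eqref{eq:incl} holds with $t=3/M$. Applying move (b) to each finger, we see that outside a fixed ball $F$ is contained in $E^t$ with its pinned faces lowered to height $0$.

\emph{Step 3: blow-up.} Suppose that (R4) fails along a sequence $\eta\to0$, and normalize $r(F_\eta)=1$. By Lemma \ref{lem:sub} we obtain limits $E\in\E_0$ and $F$, and points $x_\eta\in F_\eta$ converging to a point $x$ with $\dist(x,E)>0$. By Step 2 and Proposition \ref{prop:pocket}, $F\setminus E$ lies in the pockets. After a symmetry and a dilation, $x\in\Pi_0$. Since $x\notin\overline E$, there is $\varepsilon>0$ such that
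\[
x\;\in\;Y:=\{h_0>1+\varepsilon,\ m_1>\varepsilon\}.
\]

Let $O$ be a small bounded neighbourhood of $\Pi_0$ whose closure avoids the other pockets and lies in $\{h_1<\mu,\ h_3<\mu^3,\ m_3>0\}$. Then $\overline O\cap\overline Y$ is disjoint from $\overline E$. By Lemma \ref{lem:sub}, for small $\eta$ the set $F_\eta$ does not meet $\partial O\cap\overline Y$.

Hence $D:=F_\eta\cap O\cap Y$ has only the contact normals $g_0$ and $m_1$. Both are maximal along an edge of $W_\eta$, so $D$ is null by \eqref{eq:edge}. This contradicts $x_\eta\in F_\eta\cap O\cap Y$.
\end{proof}

\section{The strictly convex limit}\label{sec:limit}

We can now prove the main result by iterating Theorem \ref{th:bevel}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\mathcal O_k$ be the set of convex bodies all of whose normal cones have angular diameter less than $1/k$. It is open in the Hausdorff metric.

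The normal fan of a simple polytope is the cone over the triangulated boundary of its polar. Bisecting an edge of this triangulated surface, and joining the midpoint to the two opposite vertices, has the same effect on the fan as a bevel. If a longest edge is bisected, the new edges are at most $\sqrt3/2$ times as long as that edge. So repeated bisection of a longest edge makes the mesh tend to zero. By Theorem \ref{th:bevel}, finitely many arbitrarily small bevels turn any rigid pair into a rigid pair whose polytope lies in $\mathcal O_k$.

Let $(W^0,\E^0)$ be given by Theorem \ref{th:seed}, and fix a metric for $L^1_{\rm loc}$ convergence. The class $\mathcal K$ of cones and monotone sets is closed. No member of $\E^0$ is a cone. No member is monotone either, since $g_0,\dots,g_3$ all occur as outer normals. As $\E^0$ is compact, it has distance $2\rho>0$ from $\mathcal K$.

Choose rigid pairs $(W^k,\E^k)$ inductively, with $W^k\in\mathcal O_k$, such that every member of $\E^k$ lies within $2^{-k}\rho$ of $\E^{k-1}$. Take the bevels so small that $W^k$ converges to a body $W\in\bigcap_k\mathcal O_k$ containing the origin in its interior. Each boundary point of $W$ has a single normal direction, so its support function $\Phi$ is strictly convex.

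Pick $E_k\in\E^k$. These sets are entire minimizers by Proposition \ref{prop:min}, so a subsequence converges to an entire minimizer $E$ for $W$. The families $\E^k$ are dilation invariant. Hence every dilate of $E$, and every limit of dilates, lies within $\rho$ of $\E^0$. None of them belongs to $\mathcal K$.

If $E$ were a half-space, its blow-down would be a cone. If $E$ were empty, full or a subgraph near the origin, its blow-ups would be monotone. This proves i.\ and ii.
\end{proof}

\appendix

\section{Sweeping the staircase}\label{app}

In this appendix we prove Proposition \ref{prop:pocket}. We trap $F$ in a barrier that fills the core of $Q$, and then shrink the barrier by one scale at a time. Outside $Q$ we use only that $F$ is absent beyond the walls $m_0,m_2$, so the proof also covers $-Q$. Every edge of $W_0$ meets every facet, so the hypothesis on normals in Lemma \ref{lem:slide} always holds.

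\subsection{The barriers}

Given an even integer $n$ and deviations $\delta_j\ge0$ for $j\ge n$, put $t_j:=\mu^j+(-1)^j\delta_j$ and
\[
K_j:=\{h_j>t_j,\ h_{j+1}<t_{j+1},\ h_{j+3}<t_{j+3}\},\qquad G:=Q\setminus\bigcup_{j\ge n,\ j\ \rm even}K_j .
\]
Let $G_n$ be the barrier with $\delta_j=\mu^{n-2}$ for all $j\ge n$. By hypothesis $F\cap Q\subset G_n$ for large $n$, and $G_n$ decreases to $T$ as $n\to-\infty$.

By symmetry it is enough to pass from $G_2$ to $G_0$, removing from $F$ only subsets of the pockets. Each removal below has non-negative gain. Its gain is therefore zero, and it leaves a subsolution. By Lemma \ref{lem:sub} the same holds after countably many removals.

\subsection{Opening a new cell}

Start from $G_2$, so that $t_2=\mu^2+1$ and $t_3=\mu^3-1$. Introduce $K_0$ with $\delta_0=\delta_1=2/\mu$. By \eqref{eq:s},
\[
t_2<(s^{-1}-1)t_0,\qquad t_2+(s^{-1}-1)t_1<t_3 .
\]
So the region $\Omega$ removed from the barrier meets neither the wall $m_3=0$ nor the plane $h_3=t_3$. In the coordinates $(h_0,h_1,h_2)$ it is the convex polytope
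\[
\Omega=\{h_0>t_0,\ h_1<t_1,\ h_2>sh_1,\ h_2<t_2,\ h_1>sh_0,\ h_1-h_0<(1-s)h_2\}.
\]

The contact part of $D:=F\cap\Omega$ lies on the first three facets. The contact normals are $g_0,g_1,m_1$, and all of them are maximal at $v_3$. By \eqref{eq:const} the gain is zero, and every normal on the free part is maximal at $v_3$. This has two consequences. First, within $\Omega$ the set $D$ is stable under decreasing $h_0$, increasing $h_1$ and decreasing $h_2$. Second, $D$ has zero trace on the last facet, whose normal is $m_2$.

From a point of $\Omega$ with $h_2>2s$, one can move in these directions to any point near $(t_0,a,sa)$ that satisfies the first five inequalities, where $a$ is slightly larger than $\max\{h_1,2\}$. Such a point violates the sixth inequality, so the segment leaves $\Omega$ through the last facet. Hence $D\subset\{h_2\le2s\}$. Since also $h_0>1+2/\mu$ on $D$, we get $D\subset\Pi_0$.

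\subsection{Sliding the faces}

We now replace each $\delta_j$ by $\min\{\delta_j,\varrho\}$, and let $\varrho$ decrease from $1$ to $\mu^{-2}$. This ends at $G_0$. We proceed in finitely many rounds, in each of which $\varrho$ decreases by at most a factor of two. Within a round the faces are moved one at a time.

Suppose that the face of index $j\ge0$ is moving. Apply $(\mu S)^{-j}$ and shift the indices, so that it lies in the plane $h_0=t_0$. Put $\delta:=|t_0-1|$. All other deviations are then at most $2\delta$, and
\[
\mu^{-2}\le\delta\le2\mu^{-1}\ \ (j=0),\qquad \mu^{-3}\le\delta\le2\mu^{-2}\ \ (j=1),\qquad \delta\le\mu^{-j}\ \ (j\ge2).
\]
The slice is
\[
Q\cap\{h_0=t_0,\ h_1<t_1,\ h_2<t_2\}\cap\big(\{h_3>t_{-1}\}\cup\{h_2<t_{-2}\}\big),
\]
where we put $t_{-1}=t_{-2}=0$ if $j=0$, and $t_{-2}=0$ if $j=1$.

Some sides of the heptagon may now be missing. We still write $A_3A_2$, $A_6A_5$ and $A_1A_7$ for the sides on $m_1=0$, $h_1=t_1$ and $m_3=0$. One always has $h_1(A_3)<2$, so $\kappa_1<2$ and $h_2(A_3)<2s$.

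\medskip
\noindent\emph{Even $j$.} Here $t_0=1+\delta$, and the three sides just named are the concave ones. We claim that their own matching, of length $\kappa_1$, is strictly the shortest.

If the side $A_1A_7$ is missing, the only other matching contains $A_6\to A_2$ and has length at least $\mu-1$. Otherwise \eqref{eq:match} applies. One has $\kappa_2=(s^{-1}-1)t_0-t_2+t_1>0$, so it is enough to show that \eqref{eq:kappa} is positive.

For $j\ge2$ one has $h_3(A_5)\ge t_{-1}$ and
\[
h_2(A_3)\;\le\;\max\Big\{t_{-2},\ \frac{s(t_0-t_{-1})}{1-s}\Big\}\;\le\;\mu^{-2}+2\delta .
\]
By \eqref{eq:s}, the quantity \eqref{eq:kappa} is then at least $(\sigma-10)\delta>0$. For $j=0$ it is at least $(\sigma-6)\delta-\mu^{-1}-2s$, which is positive because $\delta\ge\mu^{-2}$. In this case too, $h_2(A_3)<2s\le\mu^{-2}+2\delta$.

By \eqref{eq:decomp}, $\cost(Z)\ge0$ for every $Z$. If the cost vanishes, there are no loops, and each path is as short as the side with the same ends. The formula for $N$ then forces the paths $A_6\to A_5$ and $A_1\to A_7$ to be straight. It also forces $h_2$ to be non-increasing along the path $A_3\to A_2$. Hence
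\[
Z\;\subset\;\{h_2\le h_2(A_3)\}\cap\overline Q\cap\{h_0=1+\delta\}\;\subset\;\Pi_0 .
\]
By Lemma \ref{lem:slide}, the move has non-negative gain and removes only a subset of a pocket.

\medskip
\noindent\emph{Odd $j$.} The symmetry exchanges the two phases. So $t_0=1-\delta$, and the relevant chains are those called convex in Section \ref{sec:stairs}. The slice does not reach the wall $m_2=0$, because
\[
(s^{-1}-1)t_{-1}>t_1-t_0\qquad\text{and}\qquad t_{-2}<st_0 .
\]
Thus $h_3(A_5)=t_{-1}\ge h_3(A_3)$ and $h_2(A_3)\ge t_{-2}$. Moreover $\kappa_1=1+O(\mu^{-1})$ and $\kappa_3=O(\mu^{-1})$.

If the side $A_6A_7$ is missing, there are two chains, of total length $\kappa_3$. The only other matching has length at least $\kappa_1>\kappa_3$.

Otherwise $0<\kappa_2\le1$, and the chains have total length $\kappa_2+\kappa_3$. By \eqref{eq:kappa},
\[
\kappa_2+\kappa_3-\kappa_1\;\le\;\begin{cases}-(\sigma-10)\delta&\text{if }j\ge3,\\ -(\sigma-8)\delta+\mu^{-2}&\text{if }j=1.\end{cases}
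\]
Both bounds are negative. By \eqref{eq:match}, the matching of the chains is again strictly the shortest. Lemma \ref{lem:geo} and \eqref{eq:decomp} give $\cost(Z)>0$ whenever $|Z|>0$, so these moves remove nothing from $F$.

\medskip

We have passed from $G_2$ to $G_0$ removing only subsets of the pockets. This completes the proof of Proposition \ref{prop:pocket}. \qed

\end{document}
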